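\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathcal C}
\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}
\newcommand{\PP}{\mathcal P}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\interior}{int}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\code}{code}
\DeclareMathOperator{\odim}{odim}
\DeclareMathOperator{\cdim}{cdim}
\DeclareMathOperator{\nddim}{nddim}

\begin{document}
\title{Embedding Dimensions of Stable Convex Neural Codes}
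\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study convex neural codes that survive errors in their receptive fields. A code has margin $\gamma$ if it has a convex realization, in a unit ball of any dimension, whose sets can be enlarged by up to $\gamma$ without changing the code. General convex codes on $n$ neurons can need dimension exponential in $n$. We prove that a code with margin $\gamma$ has open, closed, and non-degenerate embedding dimension $O(\gamma^{-4}\log n)$, and we construct such codes that need dimension $\Omega(\gamma^{-2}\log(\gamma^2n))$. For each small fixed margin the largest embedding dimension is therefore $\Theta(\log n)$. A fixed margin also gives certificates of convexity that can be checked in polynomial time.

Both conclusions fail if the margin is only known to be positive, that is, for realizations in general position. Such codes can need dimension $2^n/n^{O(1)}$, no algorithm recognizes them, and no computable function of $n$ bounds their margin from below.
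\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A place cell is active when an animal is inside a roughly convex region, called its receptive field. Curto, Itskov, Veliz-Cuba, and Youngs \cite{CIVY} asked which patterns of joint activity can come from convex receptive fields, and what these patterns reveal about the dimension of the underlying space.

Many of the answers found since then are negative. Open and closed convex sets realize different codes \cite{CGIK, LSW}, and Jeffs \cite{vectors} showed that the open, closed, and non-degenerate embedding dimensions obey essentially no relations beyond the obvious ones. The open embedding dimension of a code on $n$ neurons can be as large as $\binom{n-1}{\lfloor (n-1)/2\rfloor}$ \cite{phenomena}. Recognizing convex codes is $\exists\R$-hard \cite{KLR}, and recognizing codes of good covers is undecidable \cite{CFS}, although convexity in the plane can be decided \cite{BJ}. The paper \cite{vectors} ends by asking how large embedding dimensions can be in terms of $n$, and whether they can be computed.

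The examples of large dimension in \cite{phenomena, vectors} depend on exact coincidences between boundaries, which noisy receptive fields cannot maintain. We take up both questions for realizations that tolerate error. The answers turn out to depend on how much error is tolerated.

\begin{definition}
A \emph{code} on $n$ neurons is a family $\C\subseteq 2^{[n]}$ containing $\emptyset$. Its members are \emph{codewords}. Given bounded sets $\U=\{U_1,\dots,U_n\}$ in $\R^d$, put $c(p)=\{i\mid p\in U_i\}$ and $\code(\U)=\{c(p)\mid p\in\R^d\}$. We call $\U$ a \emph{realization} of this code, and we write $U_\sigma=\bigcap_{i\in\sigma}U_i$, with $U_\emptyset=\R^d$.
\end{definition}

The numbers $\odim(\C)$ and $\cdim(\C)$ are the least $d$ for which $\C$ has a realization in $\R^d$ by open, respectively closed, convex sets. An open convex realization is \emph{non-degenerate} if the closures of its sets realize the same code, and $\nddim(\C)$ is the least dimension of such a realization. Thus $\odim(\C)$ and $\cdim(\C)$ are at most $\nddim(\C)$. For $X\subseteq\R^d$ let $X^t=\{p\mid \dist(p,X)\le t\}$.

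\begin{definition}
A collection $\U$ \emph{tolerates} $\gamma>0$ if $\code(\V)=\code(\U)$ whenever $U_i\subseteq V_i\subseteq U_i^\gamma$ for all $i$. A code has \emph{margin} $\gamma$ if it has a convex realization that lies in the unit ball of some $\R^d$ and tolerates $\gamma$. A code is \emph{stable} if it has some positive margin.
\end{definition}

There is no restriction on $d$ in this definition.

\begin{remark}
Cruz, Giusti, Itskov, and Kronholm \cite{CGIK} say that a realization is in \emph{general position} if small perturbations in the Hausdorff distance preserve its code. When the perturbed sets are convex, the codes with such a realization are the stable ones. Indeed, enlargements are perturbations, and if $\U$ tolerates $\gamma$ then the open $\gamma/2$-neighborhoods of its sets are in general position. The analogous notion for half-spaces is studied in \cite{IKR}.
\end{remark}

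We will check tolerance one point at a time. Let $c_\gamma(p)=\{i\mid p\in U_i^\gamma\}$.

\begin{lemma}\label{lem:margin}
For a collection $\U$ and a code $\C$, the following are equivalent:
\begin{itemize}
\item[(i)] $\U$ realizes $\C$ and tolerates $\gamma$;
\item[(ii)] replacing $U_i$ by $U_i^\gamma$ for any set of indices $i$ gives a realization of $\C$;
\item[(iii)] every $\omega$ with $c(p)\subseteq\omega\subseteq c_\gamma(p)$ for some $p$ is in $\C$, and every $\sigma\in\C$ satisfies $\sigma=c(p)=c_\gamma(p)$ for some $p$.
\end{itemize}
\end{lemma}
\begin{proof}
Clearly (iii) implies (i), and (i) implies (ii). Assume (ii). Enlarging the sets indexed by $\omega$ gives the first part of (iii). Enlarging the sets not indexed by $\sigma$ gives the second.
\end{proof}

\begin{example}\label{ex:sunflower}
Let $\sigma\neq\emptyset$ be a maximal codeword of a stable code. A point just outside $U_\sigma$ has $c(p)\subsetneq\sigma=c_\gamma(p)$, so $\sigma\setminus\{i\}$ is a codeword for some $i\in\sigma$. This fails at the center of a sunflower with three or more petals. Hence the codes $\C_{(d,2,d)}$, $\C_{(2,d,d)}$, and $\C_{(2,2,d)}$ of \cite{vectors} are not stable for $3\le d<\infty$.
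\end{example}

Our main result says that a margin brings the worst case down from exponential to logarithmic.

\begin{theorem}\label{thm:main}
Let $0<\gamma\le 1$. All implied constants below are absolute.
\begin{itemize}
\item[(i)] If $\C\subseteq 2^{[n]}$ has margin $\gamma$ and $m$ maximal codewords, then
\[
\nddim(\C)=O\big(\gamma^{-2}\log (2m)\big)\quad\text{and}\quad \nddim(\C)=O\big(\gamma^{-4}\log(2+\gamma^2n)\big).
\]
\item[(ii)] If $\gamma\le 10^{-6}$ and $n\ge\gamma^{-2}$, then some code $\C\subseteq 2^{[n]}$ with margin $\gamma$ has
\[
\min\{\odim(\C),\cdim(\C)\}=\Omega\big(\gamma^{-2}\log(2+\gamma^2n)\big).
\]
\end{itemize}
In particular, for fixed $\gamma\le10^{-6}$, the maximum of each of the three embedding dimensions over codes with margin $\gamma$ is $\Theta(\log n)$.
\end{theorem}

For comparison, the general upper bounds that follow from \cite{CGIK} are linear in $m$. A margin also makes convexity easy to certify. Below, a code is given as its list of codewords.

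\begin{theorem}\label{thm:np}
For each rational $0<\gamma\le1$ there is a class of codes in $\mathsf{NP}$ that contains every code with margin $\gamma$, and all of whose members have non-degenerate realizations. Membership is decidable when $\gamma$ is part of the input.
\end{theorem}

One might hope that general position alone is enough for such conclusions. Our last two theorems show that it is not.

\begin{theorem}\label{thm:exp}
For all large $n$ there is a stable code on $n$ neurons whose open and closed embedding dimensions are both at least $2^n/n^{O(1)}$.
\end{theorem}

\begin{theorem}\label{thm:undec}
Suppose a class of codes contains every stable code, and each of its members has an open or a closed convex realization. Then the class is undecidable. Moreover, there is no computable sequence of rationals $\gamma_n>0$ such that every stable code on $n$ neurons has margin $\gamma_n$.
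\end{theorem}

A finite embedding dimension is less than $2^n$, since we may restrict a realization to the affine span of one point for each codeword. So Theorem \ref{thm:exp} is sharp up to a polynomial factor.

We prove Theorem \ref{thm:main}(i) and Theorem \ref{thm:np} in Section \ref{sec:upper}, and Theorem \ref{thm:main}(ii) in Section \ref{sec:lower}. Section \ref{sec:spec} shows how a stable code can force exact linear algebra in all of its realizations. We use this to prove Theorems \ref{thm:exp} and \ref{thm:undec} in Sections \ref{sec:exp} and \ref{sec:undec}.

Several of our tools are borrowed. Trading margin for dimension by a random projection is standard for half-spaces in learning theory \cite{AV}. Here the projection must also preserve covering relations, which involve every point of space. Proposition \ref{prop:count} is a greedy argument of the kind behind the no-dimension Helly theorem \cite{ABMT}. Cutting caps to create codewords comes from \cite{CGIK}, and the volume count in Proposition \ref{prop:volume} follows Danzer and Gr\"unbaum \cite{DG}. Section \ref{sec:spec} does arithmetic in the manner of von Staudt, and Lemma \ref{lem:sunflower} is an approximate relative of the sunflower theorem \cite{sunflowers}. Undecidability results for products of matrices and for polyhedral invariants \cite{BT, Monniaux} suggested the approach of Section \ref{sec:undec}.

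Throughout, for convex $U\subseteq\R^d$ we write $\widehat U=\{t(p,1)\mid p\in U,\ t>0\}\subseteq\R^{d+1}$. This set is closed under sums and positive multiples.

\section{Reducing the Dimension of a Code with Margin $\gamma$}\label{sec:upper}

In this section we ignore the trivial code $\{\emptyset\}$. We first show that a margin limits the number of maximal codewords.

\begin{proposition}\label{prop:count}
A code on $n$ neurons with margin $\gamma$ has at most $\big(e(1+\gamma^2n)\big)^{1/\gamma^2}$ maximal codewords.
\end{proposition}
\begin{proof}
Take a realization in the unit ball that tolerates $\gamma$. We may replace its sets by their closures. When $U_\tau\ne\emptyset$, let $x_\tau$ be its point nearest to the origin.

Fix a maximal codeword $\sigma$ and start with $\tau=\emptyset$. As long as some $i\in\sigma$ has $\dist(x_\tau,U_i)>\gamma$, add $i$ to $\tau$. Since $x_{\tau\cup\{i\}}$ lies in the convex set $U_\tau$,
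\[
|x_{\tau\cup\{i\}}|^2\ge|x_\tau|^2+|x_{\tau\cup\{i\}}-x_\tau|^2>|x_\tau|^2+\gamma^2.
\]
So the process stops with $|\tau|\le\gamma^{-2}$ and $\sigma\subseteq c_\gamma(x_\tau)$. By Lemma \ref{lem:margin} the latter set is a codeword, so it equals $\sigma$. Thus $\tau$ determines $\sigma$.

For $0<t\le1$ the number of such $\tau$ is at most $t^{-1/\gamma^2}(1+t)^n$. Take $t=1/(1+\gamma^2n)$.
\end{proof}

The next lemma lets us keep track of maximal codewords only. It is a non-degenerate form of the construction behind \cite[Theorem 1.3]{CGIK}.

\begin{lemma}\label{lem:caps}
Let $\Omega,V_1,\dots,V_n\subseteq\R^D$ be open convex sets, with $\Omega$ bounded and $D\ge 1$. Suppose that $\{i\mid y\in V_i\}$ and $\{i\mid y\in\cl V_i\}$ are codewords of $\C$ for every $y\in\cl\Omega$, and that $\Omega\cap V_\sigma\neq\emptyset$ for every maximal codeword $\sigma$. Then $\nddim(\C)\le D+1$.
\end{lemma}
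\begin{proof}
Choose $R$ with $R-|y|^2>1$ on $\Omega$, and let $G=\{(y,t)\mid y\in\Omega,\ |t|<R-|y|^2\}$. For each nonempty $\omega\in\C$ choose a maximal codeword $\sigma\supseteq\omega$ and a closed ball $B_\omega\subseteq\Omega\cap V_\sigma$ with center $a_\omega$. Take these balls pairwise disjoint, with a common radius $s<1$. The set
\[
H_\omega=\{(y,t)\mid t<R-|y|^2+|y-a_\omega|^2-s^2\}
\]
is an open half-space, and every point of $\cl G\setminus H_\omega$ has $y\in B_\omega$. Define
\[
U_i=G\cap(V_i\times\R)\cap\bigcap_{\omega\not\ni i}H_\omega .
\]
A point of $G$ lying in every $H_\omega$ has codeword $\{i\mid y\in V_i\}$. A point of $G\setminus H_\omega$ has codeword $\omega$. The point $(a_\omega,R-|a_\omega|^2-s^2/2)$ lies in $G\setminus\cl H_\omega$, so every codeword occurs. Hence the $U_i$ realize $\C$.

If $i$ lies in some codeword then $U_i\neq\emptyset$, so $\cl U_i$ is the intersection of the closures of the sets defining $U_i$. Otherwise both of these sets are empty. The same argument now shows that the closures realize $\C$.
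\end{proof}

We will use the following inequality of Schechtman, in the form of \cite[Theorem 1.1]{LMPV}. Let $A$ be a $D\times d$ matrix and $g$ a vector in $\R^d$, both with independent standard normal entries. Then for every bounded $T\subseteq\R^d$,
\begin{equation}\label{eq:deviation}
\mathbb E\sup_{x\in T}\big|\,|Ax|-\sqrt D\,|x|\,\big|=O\Big(\mathbb E\sup_{x\in T}|\langle g,x\rangle|\Big).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
Let $\U$ be a realization in the unit ball that tolerates $\gamma$. Choose $p_\sigma\in U_\sigma$ for each maximal codeword $\sigma$, and let $K$ be the convex hull of these $m$ points. For $T=K-K$ we have
\[
\mathbb E\sup_{x\in T}|\langle g,x\rangle|\le2\,\mathbb E\max_\sigma|\langle g,p_\sigma\rangle|\le2\sqrt{2\log(2m)}.
\]
By \eqref{eq:deviation} there are $D=O(\gamma^{-2}\log(2m))$ and a linear map $\pi:\R^d\to\R^D$ such that
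\[
|x-x'|\le|\pi x-\pi x'|+\gamma/2\quad\text{for all }x,x'\in K.
\]
Let $\Omega$ be the open $\gamma/6$-neighborhood of $\pi(K)$, and let $V_i$ be the open $\gamma/3$-neighborhood of $\pi(U_i\cap K)$.

Given $y\in\cl\Omega$, choose $x\in K$ with $|y-\pi x|\le\gamma/6$. If $x\in U_i$ then $y\in V_i$. If $y\in\cl V_i$, then some $x'\in\cl(U_i\cap K)$ has $|\pi x-\pi x'|\le\gamma/2$, and so $\dist(x,U_i)\le\gamma$. Therefore
\[
c(x)\subseteq\{i\mid y\in V_i\}\subseteq\{i\mid y\in\cl V_i\}\subseteq c_\gamma(x),
\]
and the two middle sets are codewords by Lemma \ref{lem:margin}. Also $\pi p_\sigma\in\Omega\cap V_\sigma$. Lemma \ref{lem:caps} gives the first bound, and Proposition \ref{prop:count} then gives the second.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:np}]
Let $\C$ have $m$ maximal codewords, and put $r=\gamma/7$ and $k=\lceil r^{-2}\rceil$. A certificate consists of
\begin{itemize}
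\item a point $q_\sigma$ in the unit ball of $\R^m$ for each maximal codeword $\sigma$, with coordinates that are multiples of $1/\lceil m/r\rceil$, and
\item a codeword $\ell(s)$ for each $k$-tuple $s$ of maximal codewords, with $\ell(\sigma,\dots,\sigma)=\sigma$.
\end{itemize}
Let $q_s$ be the average of the points indexed by $s$, and let $P_i=\conv\{q_s\mid i\in\ell(s)\}$. The certificate is \emph{valid} if, for each $s$, every set between $\ell(s)$ and $\{i\mid\dist(q_s,P_i)\le5r\}$ is a codeword. For given $\C$ and $\gamma$ there are finitely many certificates. For fixed $\gamma$ they have polynomial size, and validity can be checked in polynomial time by convex quadratic programming \cite{KTK}. Our class consists of the codes with a valid certificate.

Suppose that $\C$ has margin $\gamma$. Choose points $p_\sigma$ as in the previous proof, and identify their linear span isometrically with a subspace of $\R^m$. Round coordinates toward zero to get $q_\sigma$ within $r$ of $p_\sigma$. Let $\ell(s)=c(p_s)$, where $p_s$ is the corresponding average. Every point of $P_i$ is within $r$ of $U_i$, so $\dist(q_s,P_i)\le5r$ implies $\dist(p_s,U_i)\le 7r=\gamma$. The certificate is valid by Lemma \ref{lem:margin}.

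Conversely, take a valid certificate and let $K=\conv\{q_\sigma\}$. Each $x\in K$ is within $r$ of some $q_s$. This is Maurey's argument: sample the entries of $s$ independently, using convex coefficients of $x$ as probabilities, so that $\mathbb E|q_s-x|^2\le1/k$. Let $\Omega$ be the open $r$-neighborhood of $K$, and let $V_i$ be the open $3r$-neighborhood of $P_i$. Each $y\in\cl\Omega$ is within $2r$ of some $q_s$, and then
\[
\ell(s)\subseteq\{i\mid y\in V_i\}\subseteq\{i\mid y\in\cl V_i\}\subseteq\{i\mid\dist(q_s,P_i)\le5r\}.
\]
Since $q_\sigma\in\Omega\cap V_\sigma$, Lemma \ref{lem:caps} applies.
\end{proof}

\section{Constructing the Codes $\PP_{(k,N)}$}\label{sec:lower}

Our lower bound comes from packing. We will force every realization to contain a polytope whose half-size copies overlap very little, which is impossible in low dimension.

Fix $k\ge1$ and $N\ge2$, and let $I=[k]\times[N]$. We call $\{a\}\times[N]$ a \emph{row} of $I$. Let $\Delta$ be the set of $z=(h,x)\in\R\times\R^I$ with nonnegative coordinates such that $h+\sum_{i}x_{(a,i)}=1$ for each $a\in[k]$. For each $\alpha\in I$ we have three neurons $A_\alpha,B_\alpha,S_\alpha$, with associated functions
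\[
f_{A_\alpha}(z)=1-2h-x_\alpha,\qquad f_{B_\alpha}(z)=h-x_\alpha,\qquad f_{S_\alpha}(z)=1-h-x_\alpha.
\]
A set $\omega$ of neurons is \emph{feasible} if some $z\in\Delta$ has $f_\nu(z)\le0$ for all $\nu\in\omega$.

\begin{definition}\label{def:P}
The code $\PP_{(k,N)}$ consists of the feasible sets $\omega$ with the following property: whenever $S_\alpha\in\omega$, either $B_\alpha\in\omega$ or $\omega$ contains $A_\beta$ for every $\beta\in I$.
\end{definition}

If $f_{A_\alpha}$ and $f_{B_\alpha}$ are both nonpositive then $x_\alpha\ge\max\{1-2h,h\}$. Since $h+3\max\{1-2h,h\}\ge4/3$, we obtain:
\begin{equation}\label{eq:triple}
\text{no codeword contains both $A_\alpha$ and $B_\alpha$ for three indices $\alpha$ in one row.}
\end{equation}

To obtain a margin, we need to know that nearly feasible sets are feasible.

\begin{lemma}\label{lem:gap}
If some $z=(h,x)\in\Delta$ has $f_\nu(z)\le0.01$ for all $\nu\in\omega$, then $\omega$ is feasible.
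\end{lemma}
\begin{proof}
Say that $\alpha$ \emph{carries} $A$ if $A_\alpha\in\omega$, and likewise for $B$ and $S$. In each case below we change $h$, and then distribute the mass $1-h$ within each row.

If $h\le0.3$, at most one index in a row carries $A$ or $S$, because $2(0.99-2h)>1-h$. Take $h=0$ and put all the mass on that index.

If $0.3<h\le0.36$, an index carrying anything has $x_\alpha\ge0.27$, and an index carrying $S$ has $x_\alpha\ge0.63$. Each row has mass less than $0.7$. So at most two indices in a row carry anything, and if two do then neither carries $S$. Take $h=1/3$ and divide the mass equally among these indices.

If $0.36<h\le0.6$, an index carrying $B$ or $S$ has $x_\alpha\ge0.35$. Each row has mass less than $0.64$, so it has at most one such index. Take $h=1/2$ and put all the mass on it.

If $h>0.6$, no index carries $B$. Take $h=1$.
\end{proof}

\begin{proposition}\label{prop:Pmargin}
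The code $\PP_{(k,N)}$ has margin $10^{-6}/\sqrt k$.
\end{proposition}
\begin{proof}
For each nonempty codeword $\omega$ choose $z_\omega\in\Delta$ witnessing its feasibility, and introduce a coordinate $y_\omega$ with unit vector $e_\omega$. We work with points $w=(z,y)=(h,x,y)$ and the Euclidean norm $\|w\|^2=h^2+|x|^2/k+|y|^2$. Every coordinate is $\sqrt k$-Lipschitz in this norm. Let $K$ be the convex hull of the points $w_\omega=(z_\omega,e_\omega)$, which have norm at most $\sqrt2$.

Put $\kappa=1/2000$ and $\theta=\kappa/100$. For each neuron $\nu$ define the convex $\sqrt k$-Lipschitz function
\[
F_\nu(w)=\max\Big\{\sqrt k\,\dist(w,K),\ \ \tfrac1{10}f_\nu(z),\ \ \max_{\omega\not\ni\nu}\,(y_\omega-1+\kappa)\Big\}.
\]
Let $U_\nu=\{F_\nu\le\theta\}$ if $\nu$ is one of the $S_\alpha$, and let $U_\nu=\{F_\nu\le\kappa/2\}$ otherwise. These sets lie in the ball of radius $2$. It is enough to verify Lemma \ref{lem:margin}(iii) for $\gamma=\theta/\sqrt k$, and then rescale.

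We have $F_\nu(w_\omega)=0$ for $\nu\in\omega$, and $F_\nu(w_\omega)\ge\kappa>\kappa/2+\theta$ for $\nu\notin\omega$. Hence $c(w_\omega)=c_\gamma(w_\omega)=\omega$. The empty codeword arises in the same way at distant points.

Now suppose that $c(w)\subseteq\omega'\subseteq c_\gamma(w)$ with $\omega'\neq\emptyset$. Let $\bar w=(\bar z,\bar y)$ be the point of $K$ nearest to $w$. Each $\nu\in\omega'$ has $F_\nu(w)\le\kappa$. So corresponding coordinates of $w$ and $\bar w$ differ by at most $\kappa$, and $f_\nu(\bar z)\le13\kappa<0.01$. By Lemma \ref{lem:gap}, $\omega'$ is feasible.

Suppose further that $S_\alpha\in\omega'$. Then $F_{S_\alpha}(w)\le2\theta$, so the coordinates of $w$ and $\bar w$ differ by at most $2\theta$. We claim that $c(w)$ contains either $B_\alpha$ or all $A_\beta$. This will show that $\omega'$ is a codeword.

First assume that $y_\omega-1+\kappa\le2\theta$ for every $\omega$. If $h\ge1/2$, then $f_{A_\beta}(z)\le-x_\beta\le2\theta$ for all $\beta$. If $h<1/2$, then $f_{B_\alpha}(z)\le f_{S_\alpha}(z)\le20\theta$. The claim follows in both cases.

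Otherwise $y_\omega-1+\kappa>2\theta$ for some $\omega$. Then $S_\alpha\in\omega$, and $\bar w$ is a convex combination with weight $\bar y_\omega>1-\kappa$ on $w_\omega$. Each $f_\nu$ is at most $1$ on $\Delta$, so $f_\nu(z)\le\kappa+6\theta$ for $\nu\in\omega$. All other $y$-coordinates of $w$ are at most $\kappa+2\theta$. Hence $F_\nu(w)\le\kappa/2$ for every $\nu\in\omega$. Since $\omega$ is a codeword containing $S_\alpha$, the claim follows again.
\end{proof}

\begin{proposition}\label{prop:volume}
If $\PP_{(k,N)}$ has an open or closed convex realization in $\R^d$, then $d\ge k\log_2(N/2)-1$.
\end{proposition}
\begin{proof}
Write $A_\alpha,B_\alpha,S_\alpha$ also for the sets in the realization. A \emph{transversal} is a set $\tau\subseteq I$ with one element in each row. Taking $h=0$ shows that
\[
\{B_\beta\mid\beta\in I\}\cup\{A_\alpha,S_\alpha\mid\alpha\in\tau\}
\]
is a codeword. Let it arise at $p_\tau$. Taking $h=1$ shows that $\{A_\beta,S_\beta\mid\beta\in I\}$ is a codeword. Let it arise at $v$.

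The segment from $p_\tau$ to $v$ lies in $S_\alpha$ for all $\alpha\in\tau$. By Definition \ref{def:P} it is covered by $A=\bigcap_{\beta\in I}A_\beta$ and $B_\tau=\bigcap_{\alpha\in\tau}B_\alpha$. These two sets are both open or both closed, and $p_\tau\in B_\tau\setminus A$ while $v\in A\setminus B_\tau$. So they meet at an interior point of the segment. With $\hat v=(v,1)$, this gives a positive multiple $q_\tau$ of $(p_\tau,1)$ such that $q_\tau+\hat v\in\widehat A\cap\widehat B_\tau$.

Let $P\subseteq\R^{d+1}$ be the convex hull of the $N^k$ vectors $q_\tau$, and let $P_\tau=\frac12(q_\tau+P)\subseteq P$. Then $P+\hat v\subseteq\widehat A$, and $P\subseteq\widehat B_\beta$ for all $\beta$. If $y=\frac12(q_\tau+q)$ with $q\in P$, then
\[
2y+\hat v=q_\tau+(q+\hat v)=(q_\tau+\hat v)+q .
\]
For each $\alpha\in\tau$, the first expression lies in $\widehat A_\alpha$ and the second lies in $\widehat B_\alpha$. By \eqref{eq:triple}, a point $y$ therefore belongs to at most $2^k$ of the sets $P_\tau$. Comparing volumes in the affine hull of $P$ gives $N^k2^{-\dim P}\le2^k$. Since $\dim P\le d+1$, the result follows.
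\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
Take $k=\lfloor10^{-12}\gamma^{-2}\rfloor$ and $N=\lfloor n/(3k)\rfloor$, and add unused neurons to $\PP_{(k,N)}$. This code has margin $\gamma$ by Proposition \ref{prop:Pmargin}. Since $N\ge4(2+\gamma^2n)$, Proposition \ref{prop:volume} shows that its open and closed embedding dimensions are at least $k\log_2(2+\gamma^2n)$.
\end{proof}

\section{Constructing Stable Codes from Specifications}\label{sec:spec}

In the remaining sections we do not list codewords. We list conditions, and show that some stable code obeys them.

\begin{definition}
A \emph{specification} on $n$ neurons is a list of \emph{requirements} $U_\sigma\neq\emptyset$ and \emph{relations} $U_\sigma\subseteq\bigcup_{j\in\tau}U_j$. Here $\sigma\ne\emptyset$, but $\tau$ may be empty.
\end{definition}

Whether a collection satisfies a specification depends only on its code, so we may speak of a code satisfying it. The next lemma turns a degenerate solution into a stable one. It applies when every circular dependence among the relations has some slack.

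\begin{lemma}\label{lem:thicken}
Let compact convex sets $X_1,\dots,X_n\subseteq\R^D$ satisfy a specification. Suppose that each relation is of one of three kinds:
\begin{itemize}
\item[(a)] $\tau=\emptyset$;
\item[(b)] every index in $\tau$ is larger than every index in $\sigma$;
\item[(c)] the relation is $U_i\cap U_g\subseteq U_j$ with $g<j$, and $X_j$ contains a neighborhood of $X_i\cap X_g$ relative to $X_g$.
\end{itemize}
Then some stable code satisfies the specification.
\end{lemma}
\begin{proof}
Choose radii $t_n>t_{n-1}>\dots>t_1>0$ in this order, each sufficiently small, and put $Y_i=X_i^{t_i}$. We claim that every relation then holds in the strict form $Y_\sigma\subseteq\bigcup_{j\in\tau}\interior Y_j$.

For (a) and (b), the compact sets $\bigcap_{i\in\sigma}X_i^t$ decrease to $X_\sigma$ as $t\to0$, and the radii indexed by $\tau$ are fixed before those indexed by $\sigma$. For (c), compactness gives $s>0$ with $X_i^{2s}\cap X_g\subseteq X_j$, and we may assume that all radii are at most $s$. If $y\in Y_i\cap Y_g$, the point of $X_g$ nearest to $y$ lies in $X_i^{2s}$, and hence in $X_j$. So $\dist(y,X_j)\le t_g<t_j$. This proves the claim.

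By compactness there is $\eta>0$ such that $\C(s)=\code(Y_1^{s_1},\dots,Y_n^{s_n})$ satisfies the specification for all $s\in[0,\eta]^n$. If $\omega\in\C(s)$, then $\omega\in\C(s')$ whenever $s_i'\ge s_i$ for $i\in\omega$ and $s_i'\le s_i$ for $i\notin\omega$. So every cube of parameters contains a smaller cube on which $\omega$ is always a codeword or never a codeword. Treating each $\omega\subseteq[n]$ in turn, we find a cube $s+[0,\gamma]^n$ on which the code is constant. By Lemma \ref{lem:margin}(ii), the sets $Y_i^{s_i}$ tolerate $\gamma$.
\end{proof}

We next describe specifications that force exact configurations.

\begin{definition}
A \emph{construction} in a simplex is a finite sequence of polytopes, called \emph{objects}. Each object $X$ is of one of the types below. It receives a neuron, together with the stated conditions.
\begin{itemize}
\item A \emph{vertex} of the simplex. We require $U_X\neq\emptyset$.
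\item The \emph{join}, meaning the convex hull, of earlier objects $Y_1,\dots,Y_s$. We impose $U_{Y_j}\subseteq U_X$ for all $j$.
\item The \emph{meet}, meaning the intersection, of earlier objects. We impose $\bigcap_jU_{Y_j}\subseteq U_X$.
\item A \emph{split} of two earlier objects $a,b$ that are distinct points. This is a freely chosen point strictly between $a$ and $b$. We insert three neurons $E,L,R$ before $X$ and impose
\begin{gather*}
U_a\subseteq U_E,\quad U_b\subseteq U_E,\quad U_a\subseteq U_L,\quad U_b\subseteq U_R,\quad U_E\subseteq U_L\cup U_R,\\
U_L\cap U_R\subseteq U_X,\quad U_X\cap U_a=\emptyset,\quad U_X\cap U_b=\emptyset.
\end{gather*}
\end{itemize}
We assume that every vertex of the simplex is an object.
\end{definition}

For any choice of the splits, these conditions are satisfied by the objects themselves, together with the segments $E=[a,b]$, $L=[a,X]$, and $R=[X,b]$. All of the relations are of kind (a) or (b). There is also a converse.

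\begin{lemma}\label{lem:pullback}
Let $\U$ be a collection of convex sets, all open or all closed, satisfying the conditions of a construction. Then there are an affine map $\varphi$ on the simplex and a choice of the splits such that $\varphi(X)\subseteq U_X$ for every object $X$.
\end{lemma}
\begin{proof}
Send each vertex to a point of its set, and proceed by induction. Joins and meets are immediate. For a split, $\varphi^{-1}(U_L)$ and $\varphi^{-1}(U_R)$ cover $[a,b]$. They contain $a$ and $b$ respectively, and they are both open or both closed. So they share a point of $[a,b]$. Its image lies in $U_X$, so it is neither $a$ nor $b$.
\end{proof}

We have no control over the splits in Lemma \ref{lem:pullback}. However, all but one of them can be absorbed into a choice of projective coordinates. An \emph{arithmetic list} is a sequence of functions of $\delta\in(0,1)$ that begins with $0,1,\frac12,\delta$, and in which each later term equals $(1-t)t'+tt''$ for some earlier terms $t,t',t''$.

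\begin{lemma}\label{lem:constants}
Let $q_1(\delta),\dots,q_s(\delta)\in[0,1]^r$ have coordinates in an arithmetic list of length $L$. One can compute a construction with $O(L+rs)$ objects, including distinguished objects $X_1,\dots,X_s$, with the following property. For every choice of the splits there are $\delta\in(0,1)$ and a projective embedding $\psi$ of $[0,1]^r$ in the simplex such that $X_j=\psi(q_j(\delta))$ for all $j$. Every $\delta\in(0,1)$ occurs for some choice.
\end{lemma}
\begin{proof}
Take vertices $e_0,\dots,e_D$ with $D=r+2L$, and let $u_j$ be a split of $e_0$ and $e_j$. Scale the homogeneous coordinates so that $u_j=e_0+e_j$, and work in the chart $x_0=1$. The join of $e_0$, $u_j$, and all $e_i$ with $i\ne0,j$ is the set $\{x_j\le x_0\}$. The meet of these sets is the cube $[0,1]^D$. From now on, equations describe subsets of this cube.

Join $e_0$ or $u_j$ with the $e_i$ for $i\neq0,j$, and meet the result with the cube. This gives $\{x_j=0\}$ and $\{x_j=1\}$. In the same way, one further split of $e_0$ and $u_1$ gives $\{x_1=\delta\}$, where $\delta\in(0,1)$ is determined by this split and can take any value. The sets $\{x_i=x_j\}$ and $\{x_i+x_j=1\}$ are each the join of two faces of the cube.

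We maintain an object $F$ on which some coordinates are fixed and the rest are free, starting with $F=\{x_1=\delta\}$. Call $t$ \emph{stored} if it is $0$, $1$, or the value of a fixed coordinate. If $t$ is stored and $x_j$ is free, then $F\cap\{x_j=t\}$ can be made an object, by meeting $F$ with a facet or with some $\{x_j=x_i\}$.

Let $x_i$ and $x_j$ be free. Meeting $F$ with $\{x_i=x_j\}$ and $\{x_i+x_j=1\}$ stores $\frac12$. If $t,t',t''$ are stored, join $F\cap\{x_i=0,\,x_j=t'\}$ with $F\cap\{x_i=1,\,x_j=t''\}$, and meet the result with $F\cap\{x_i=t\}$. This fixes $x_i=t$ and $x_j=(1-t)t'+tt''$.

We can thus store the whole list, using $O(1)$ objects and at most two coordinates for each term. Fix further coordinates at $0$ until $r$ remain free. Then $F$ is a copy of $[0,1]^r$, which defines $\psi$, and each $\psi(q_j(\delta))$ is obtained by fixing its coordinates.
\end{proof}

\section{Constructing Stable Codes with Exponential Embedding Dimension}\label{sec:exp}

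In a sunflower, the center lies in every petal and contains the intersection of any two petals. As Example \ref{ex:sunflower} shows, this circle of containments is unstable. We will break it by shrinking the intersections slightly before returning them to the center. The next lemma shows that a dimension bound survives.

\begin{lemma}\label{lem:sunflower}
Let $Z\subseteq\R^D$ be a bounded convex set with nonempty interior and $0\in Z$. Let $0<\eps\le10^{-4}D^{-8}$, and let $p_1,\dots,p_N$ be nonzero vectors such that
\[
(Z+\R_{\ge0}\,p_i)\cap(Z+\R_{\ge0}\,p_j)\subseteq(1+\eps)Z\quad\text{for all }i\neq j.
\]
Then $N\le2D+1$.
\end{lemma}
\begin{proof}
The two sets on the left share an interior point, so we may replace $Z$ by its closure. By John's theorem, an affine change of coordinates gives $B\subseteq Z\subseteq DB$, where $B$ is the unit ball. This moves the origin, and the set on the right becomes $Z+\eps(Z-o)$ for some $o\in Z$. That set lies in $(1+\theta)Z$, where $\theta=2D\eps$. Normalize so that $|p_i|=1$.

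The polar body satisfies $D^{-1}B\subseteq Z^\circ\subseteq B$. Put $Z_i^\circ=\{y\in Z^\circ\mid\langle y,p_i\rangle\le0\}$. Taking polars in the hypothesis gives
\[
(1+\theta)^{-1}Z^\circ\subseteq\conv(Z_i^\circ\cup Z_j^\circ)\quad\text{for all }i\ne j.
\]
Let $\eta=6D\sqrt\eps$. Let $Y$ be the compact set of $y\in Z^\circ$ such that $\langle y,p_i\rangle>\eta$ for at most one index $i$. We claim that $\conv Y\supseteq(2D)^{-1}B$.

Given a unit vector $u$, let $y$ maximize $g(y)=|y|^2+2D\langle y,u\rangle$ on $Z^\circ$. Comparing with $u/D$ shows that $\langle y,u\rangle\ge1/(2D)$. So it suffices to show that $y\in Y$. Let $\bar y=y/(1+\theta)$ and $i\neq j$. After possibly exchanging $i$ and $j$, we have $\bar y=sy'+(1-s)y''$ with $s\ge\frac12$, $y'\in Z_i^\circ$, and $y''\in Z_j^\circ$. Since $g$ is $4D$-Lipschitz on $B$,
\[
\tfrac12|y'-\bar y|^2\le sg(y')+(1-s)g(y'')-g(\bar y)\le g(y)-g(\bar y)\le4D\theta.
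\]
Hence $\langle y,p_i\rangle\le|y-y'|\le\theta+\sqrt{8D\theta}\le\eta$. This proves the claim.

We finish as in the quantitative Steinitz theorem \cite{BKP}. Choose $y_1,\dots,y_D\in Y$ whose determinant has the largest absolute value. Every point of $Y$ is a linear combination of these with coefficients in $[-1,1]$. The point $-(2D^2)^{-1}\sum_jy_j$ lies in $\conv Y$, so it is a convex combination of $D+1$ points of $Y$.

If $N>2D+1$, then some $p=p_i$ has inner product at most $\eta$ with all $2D+1$ chosen points. Then $\sum_j\langle y_j,p\rangle\ge-2D^2\eta$, and so $\sum_j|\langle y_j,p\rangle|\le2D\eta+2D^2\eta\le4D^2\eta$. This gives
\[
\frac1{2D}\le\max_{y\in Y}\langle y,p\rangle\le4D^2\eta\le\frac{0.24}{D},
\]
a contradiction.
\end{proof}

Fix $m\ge2$, let $\Sigma$ be the family of $\lfloor m/2\rfloor$-element subsets of $[m]$, and put $N=|\Sigma|$. Let $j$ be least with $2^j\ge8m+16$, and set
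\[
\eps_0=2^{-2^j},\qquad\lambda=\frac{1-\eps_0}{1+\eps_0}.
\]
Repeated squaring puts $(1-\eps_0)/2$ in an arithmetic list of length $O(\log m)$. Apply Lemma \ref{lem:constants} to the points $0,\ 1,\ \frac12,\ \frac{1-\eps_0}2$ of $[0,1]$. We obtain a construction with $O(\log m)$ neurons and four point objects $F_0,F_1,O,O'$. For every choice of the splits, these have homogeneous coordinate vectors of the form
\[
f_0,\qquad f_1,\qquad f_0+f_1,\qquad f_0+\lambda f_1.
\]
Below we use one symbol for a neuron and its set.

\begin{definition}
The specification $\mathsf E_m$ consists of the construction above, followed by neurons $K,H,H',W,Z,Y_1,\dots,Y_m,J,J'$ in this order. It requires $K\cap Y_\sigma\neq\emptyset$ for all $\sigma\in\Sigma$, and it has the relations
\begin{itemize}
\item[(i)] $K\subseteq H$, \ $K\subseteq H'$, \ $O\subseteq H$, \ $O'\subseteq H'$, \ $O\subseteq Z$, \ $F_0\subseteq J$, \ $F_1\subseteq J'$;
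\item[(ii)] $H\subseteq Z\cup W$, \ $O\cap W=\emptyset$, \ $Z\cap K=\emptyset$;
\item[(iii)] $Z\subseteq Y_i$ for all $i$, and $Y_\rho\subseteq J$ whenever $|\rho|>\lfloor m/2\rfloor$;
\item[(iv)] $J\cap H'\subseteq J'$, \ $J'\cap H\subseteq Z$.
\end{itemize}
\end{definition}

Informally, $Z$ is the center and the intersections $Y_\sigma$ are the petals. The relations in (ii) make the center thick and bounded. The two relations in (iv) are perspectivities, and together they shrink by the factor $\lambda$.

\begin{proposition}\label{prop:Estable}
Some stable code satisfies $\mathsf E_m$.
\end{proposition}
\begin{proof}
Choose any splits, and enlarge the simplex by a new vertex $p_\sigma$ for each $\sigma\in\Sigma$. Among the points $af_0+bf_1+\sum_\sigma x_\sigma p_\sigma$ with $a,b,x_\sigma\ge0$, define
\begin{align*}
K&=\{a=b=0\}, & Z&=\{b=a,\ x_\sigma\le a\text{ for all }\sigma\},\\
H&=\{b=a\}, & Y_i&=\{b=a,\ x_\sigma\le a\text{ for all }\sigma\not\ni i\},\\
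H'&=\{b=\lambda a\}, & J&=\{b\le a,\ x_\sigma\le b\text{ for all }\sigma\},\\
W&=\{b=a,\ \textstyle\sum_\sigma x_\sigma\ge a\}, & J'&=\{b\ge\lambda a,\ x_\sigma\le\lambda a\text{ for all }\sigma\}.
\end{align*}
Then $p_\sigma\in K\cap Y_\sigma$. If $|\rho|>\lfloor m/2\rfloor$, no $\sigma\in\Sigma$ contains $\rho$, so $Y_\rho=Z\subseteq J$. The other relations can be read off from the inequalities.

Every relation except $J'\cap H\subseteq Z$ is of kind (a) or (b). On $J'\cap H$ we have $a>0$ and $x_\sigma\le\lambda a<a$, so this last relation is of kind (c). Lemma \ref{lem:thicken} applies.
\end{proof}

\begin{proposition}\label{prop:Edim}
If open convex sets, or closed convex sets, in $\R^d$ satisfy $\mathsf E_m$, then $d\ge(N-3)/2$.
\end{proposition}
\begin{proof}
Lemma \ref{lem:pullback} gives vectors $f_0\in\widehat F_0$ and $f_1\in\widehat F_1$ in $\R^{d+1}$ with $o=f_0+f_1\in\widehat O$ and $o'=f_0+\lambda f_1\in\widehat O'$. Choose $p_\sigma\in\widehat K\cap\widehat Y_\sigma$ for each $\sigma\in\Sigma$. Let $P$ be the cone generated by the $p_\sigma$, and let $D\le\min\{N,d+1\}$ be the dimension of its span. By (i), $o+P\subseteq\widehat H$ and $o'+P\subseteq\widehat H'$. Define the convex set
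\[
Z_*=\{x\in P\mid o+x\in\widehat Z\},
\]
which contains $0$.

The set $Z_*$ contains a positive multiple of each $p_\sigma$. For open sets this holds because $o\in\widehat Z$. For closed sets it holds because $o\notin\widehat W$ and $H\subseteq Z\cup W$. Hence $Z_*$ has nonempty interior in the span of $P$. It is also bounded. Otherwise $\cl Z$ would meet $K$, which is impossible for disjoint sets that are both open or both closed.

Suppose that $x\in(Z_*+\R_{\ge0}\,p_\sigma)\cap(Z_*+\R_{\ge0}\,p_\tau)$ with $\sigma\neq\tau$. By (iii), $o+x\in\widehat Y_{\sigma\cup\tau}\subseteq\widehat J$. Adding $(\lambda^{-1}-1)f_0$ gives
\[
\lambda^{-1}o'+x\in\widehat J\cap\widehat H'\subseteq\widehat J'.
\]
Adding $(\lambda^{-1}-1)f_1$ then gives
\[
\lambda^{-1}o+x\in\widehat J'\cap\widehat H\subseteq\widehat Z.
\]
Thus $x\in\lambda^{-1}Z_*$. Since $\lambda^{-1}-1\le4\eps_0\le2^{-14}2^{-8m}\le10^{-4}D^{-8}$, Lemma \ref{lem:sunflower} yields $N\le2D+1\le2d+3$.
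\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exp}]
The specification $\mathsf E_m$ uses $m+O(\log m)$ neurons, and $N\ge2^m/(m+1)$. Choose $m=n-O(\log n)$ so that at most $n$ neurons are used, and apply Propositions \ref{prop:Estable} and \ref{prop:Edim}.
\end{proof}

\section{Constructing Stable Codes from Programs}\label{sec:undec}

A FRACTRAN program is a finite list of positive fractions. It repeatedly multiplies a positive integer by the first fraction in the list that gives an integer, and it halts when there is none. Conway \cite{Conway} showed that it is undecidable whether a given program halts on a given input $x_0$.

We first translate halting into the existence of a strictly invariant convex set. Strictness is what stability requires, and the free parameter $\delta$ will act as a clock.

\begin{lemma}\label{lem:orbit}
From a program and an input one can compute a cube $Q=[-R,R]^8$ with $R$ an integer, finitely many $8\times8$ matrices $T_\xi$ with dyadic entries, a point $z_0(\delta)$, and a polytope $B(\delta)$, with the following properties. The coordinates of $z_0(\delta)$ and of the vertices of $B(\delta)$ are polynomials in $\delta$ with dyadic coefficients, and:
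\begin{itemize}
\item[(i)] if the program does not halt, then for every $\delta\in(0,1)$ the orbit of $z_0(\delta)$ under products of the $T_\xi$ lies in $Q$ and meets $B(\delta)$;
\item[(ii)] if the program halts, then for some $\delta\in(0,1)$ there is a compact convex set $W_0\subseteq Q\setminus B(\delta)$ with $z_0(\delta)\in W_0$ and $T_\xi W_0\subseteq\interior W_0$ for all $\xi$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $p$ be a common denominator of the fractions, and write $x=pq+j$ with $0\le j<p$. Which fraction applies to $x$, if any, depends only on $j$. When one applies, the next value is $a_jq+b_j$ for integers $a_j,b_j$. Our alphabet consists of these residues $j$ and a symbol $*$. Start three registers at $(y,q,E)=(x_0,0,0)$, and let the letters act by
\[
*:\ (y,q,E)\mapsto(y-p,\ q+1,\ E),\qquad j:\ (y,q,E)\mapsto(a_jq+b_j,\ 0,\ E+(y-j)^2).
\]
After reading a word $w$, the integer $V(w)=1-q-E$ is at most $1$. It equals $1$ exactly when $w$ is empty or $w=*^{q_0}j_0\cdots*^{q_t}j_t$, where $pq_0+j_0,\dots,pq_t+j_t$ are the first values taken by the program. Call such words \emph{histories}.

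If the program halts, there are finitely many histories. Suppose it does not. Let $A$ be a positive integer bounding the fractions, and let $\kappa=1+\max\{A,x_0\}$. Then $q_0+1\le\kappa$ and $q_{t+1}+1\le A(q_t+1)$. So each nonempty history is followed by one at most $\kappa$ times as long, and for every $L\ge1$ some history has length in $[L,\kappa L]$.

Each letter $\xi$ acts on $s=(1,y,q,y^2,yq,q^2,E)$ by an integer matrix $M_\xi$. Let $s(w)$ be this vector after reading $w$, and let $s_0$ be its initial value. We use the supremum norm and its operator norm. Choose an integer $b$ with $2^b\ge4\|M_\xi\|$ for all $\xi$, and put
\[
T_\xi=2^{-b}\begin{pmatrix}2M_\xi&0\\0&1\end{pmatrix},\qquad z_0(\delta)=(\delta s_0,1),\qquad R=2\|s_0\|,\qquad\mu=(\delta/2)^{b\kappa}.
\]
Since $\|T_\xi\|\le\frac12$, the orbit lies in $\frac12Q$. Its points are $z(w)=2^{-b|w|}(\delta2^{|w|}s(w),1)$. The functional $F(z)=z_1-z_3-z_7-z_8$ satisfies
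\[
F(z(w))=2^{-b|w|}\big(\delta2^{|w|}V(w)-1\big).
\]
Let $B(\delta)=\{z\mid |z_i|\le R\text{ for }i\le7,\ \mu\le F(z)\le4R\}$. Its vertices have the required form, and it contains every $z\in Q$ with $F(z)\ge\mu$.

For (i), put $L=\log_2(2/\delta)$ and take a history $w$ with $L\le|w|\le\kappa L$. Then $F(z(w))\ge2^{-b\kappa L}=\mu$.

For (ii), choose $\delta$ so that $\delta2^{|w|}<1$ for every history $w$. Then $F<0$ on the whole orbit. Let $W_0$ be the sum of the closed convex hull of the orbit and the cube $[-\mu/8,\mu/8]^8$. Then $W_0\subseteq Q$, and $F\le\mu/2$ on $W_0$. Since $\|T_\xi\|\le\frac12$, we have $T_\xi W_0\subseteq\interior W_0$.
\end{proof}

Next we apply each $T_\xi$ by taking two midpoints. In $\R^8\times\R^8\times\R$ consider the polytopes
\begin{align*}
I&=\{(z_0(\delta),0,0)\}, & S&=\{(0,z,2)\mid z\in Q\},\\
B&=B(\delta)\times\{0\}\times\{0\}, & G&=\{(z/2,\ z/2,\ 1)\mid z\in Q\},\\
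P&=Q\times\{0\}\times\{0\}, & S_\xi&=\{(2T_\xi z-z/2,\ -z/2,\ -1)\mid z\in Q\}.
\end{align*}
Each coordinate of each of their vertices is a polynomial $f(\delta)$ with dyadic coefficients. For all large $\ell$, the function $\frac12+2^{-\ell}f(\delta)$ lies in an arithmetic list. Indeed, it is the average of a power of two many terms, each equal to $\frac12$ or to some $(1\pm\delta^i)/2$.

After one homothety, then, Lemma \ref{lem:constants} and some joins give a construction that has all of these polytopes among its objects. We identify the projectively embedded cube with the corresponding box in $\R^{17}$. This identification preserves convexity and relative interiors.

\begin{definition}
The specification $\mathsf H$ consists of this construction, followed by neurons $W$, $J$, and $J_\xi$ in this order, with the relations
\[
I\subseteq W,\quad W\subseteq J,\quad S\subseteq J,\quad J\cap G\subseteq J_\xi,\quad S_\xi\subseteq J_\xi,\quad J_\xi\cap P\subseteq W,\quad W\cap B=\emptyset.
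\]
\end{definition}

\begin{proposition}\label{prop:H}
If the program halts, some stable code satisfies $\mathsf H$. If it does not halt, no collection of open convex sets or of closed convex sets satisfies $\mathsf H$.
\end{proposition}
\begin{proof}
Suppose the program halts. Take $\delta$ and $W_0$ from Lemma \ref{lem:orbit}(ii), and choose splits giving this $\delta$. Put
\[
W=W_0\times\{0\}\times\{0\},\qquad J=\conv(W\cup S),\qquad J_\xi=\conv\big((J\cap G)\cup S_\xi\big).
\]
The points of $J$ with last coordinate $1$ are $(z/2,z'/2,1)$ with $z\in W_0$ and $z'\in Q$. So $J\cap G=\{(z/2,z/2,1)\mid z\in W_0\}$.

A point of $J_\xi$ with last coordinate $0$ is the midpoint of some $(z/2,z/2,1)\in J\cap G$ and some $(2T_\xi z'-z'/2,-z'/2,-1)\in S_\xi$. Its middle component vanishes exactly when $z'=z$, and then the point is $(T_\xi z,0,0)$. Hence $J_\xi\cap P=T_\xi W_0\times\{0\}\times\{0\}$, and the relations $J_\xi\cap P\subseteq W$ are of kind (c). All other relations hold and are of kind (a) or (b). Lemma \ref{lem:thicken} applies.

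Now suppose that the program does not halt, and that an open or closed convex collection satisfies $\mathsf H$. Use Lemma \ref{lem:pullback} to pull its sets back to the box. The resulting convex sets satisfy the relations, and they contain the polytopes above for some $\delta\in(0,1)$.

Suppose that $(z,0,0)\in W$ with $z$ in the orbit of $z_0(\delta)$. Its midpoint with $(0,z,2)\in S$ lies in $J\cap G\subseteq J_\xi$. The midpoint of that point with $(2T_\xi z-z/2,-z/2,-1)\in S_\xi$ is $(T_\xi z,0,0)$, which lies in $J_\xi\cap P\subseteq W$. By induction $W$ contains the whole orbit. By Lemma \ref{lem:orbit}(i) it meets $B$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:undec}]
Given a program and an input, compute $\mathsf H$ and list the finitely many codes on its neurons that satisfy it. By Proposition \ref{prop:H}, the program halts if and only if one of these codes belongs to the class. So the class is undecidable.

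If a computable sequence $\gamma_n$ existed, we could assume $\gamma_n\le1$ and test a code on $n$ neurons for membership in the class that Theorem \ref{thm:np} gives for $\gamma_n$. The codes passing this test would form a decidable class of the kind just excluded.
\end{proof}

\section{Conclusion}

The size of the margin governs both the dimension and the complexity of a convex code. With a fixed margin, the worst embedding dimension is $\Theta(\log n)$ and convexity has short certificates. With an unspecified positive margin, the worst dimension is $2^n/n^{O(1)}$ and recognition is undecidable. Thus coincidences between boundaries are not needed for large dimension, but by Theorem \ref{thm:main} a code of exponential dimension can tolerate only exponentially small errors.

We have determined the dependence on $n$, but the dependence on $\gamma$ only up to a polynomial.

\begin{question}
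For $n$ much larger than $\gamma^{-2}$, where between $\gamma^{-2}\log n$ and $\gamma^{-4}\log n$ does the largest embedding dimension of a code with margin $\gamma$ lie?
\end{question}

The realization built in Section \ref{sec:upper} is non-degenerate, but its sets share boundary, and it need not tolerate any error.

\begin{question}
Does every code with margin $\gamma$ have a realization in general position in dimension $O_\gamma(\log n)$?
\end{question}

Finally, we do not know whether Theorem \ref{thm:np} can be improved to a polynomial time algorithm.

\begin{question}
Is there a fixed $\gamma>0$ for which it is $\mathsf{NP}$-hard to distinguish codes with margin $\gamma$ from codes with no open or closed convex realization?
\end{question}

\end{document}
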